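\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eng}[3]{[#1,{}_{#2}\,#3]}

\title[Probability gaps for Engel laws]{On probability gaps for Engel laws:\\ $2$-groups, odd primes, and profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A group law has a probability gap if every finite group that satisfies
it with probability sufficiently close to one satisfies it identically.
The $n$-Engel law is known to have a gap for $n=1$ and $n=2$.  We settle
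Dixon's gap question for all Engel laws by showing that these are the
only cases: for each $n\ge3$ there are finite $2$-groups that are not
$n$-Engel, although the proportion of pairs satisfying the law is
arbitrarily close to one.  The same happens in $p$-groups for every odd
prime $p$ once $n>2p^2$, while for fixed $n$ it cannot happen in
$p$-groups with $p$ large.  As a consequence, for $n\ge3$ the solutions
of the $n$-Engel equation in a pro-$2$ group can form a nowhere dense
set of Haar measure arbitrarily close to one.
\end{abstract}
\maketitle

\section{Statements, notation, and earlier work}
Put $[x,y]=x^{-1}y^{-1}xy$, $\eng x0y=x$ and
$\eng x{k+1}y=[\eng xky,y]$.  A group is \emph{$n$-Engel} if it
satisfies the law $\eng xny=1$.  For a finite group $G$ let
\[
 P_n(G)=\frac{|\{(x,y)\in G^2:\eng xny=1\}|}{|G|^2}.
\]
The $n$-Engel law \emph{has a gap} if there is $\delta>0$ such that
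$P_n(G)\le1-\delta$ for every finite group $G$ that is not $n$-Engel.
Gaps for other laws are defined in the same way.

Dixon \cite{Dixon} asked whether every law has a gap; see also
\cite{ABGK}.  For the $1$-Engel law this is the classical bound $5/8$
on the commuting probability of a nonabelian group \cite{Gustafson}.
Delizia, Jezernik, Moravec and Nicotera \cite{DJMN} proved that the
$2$-Engel law and the metabelian law have gaps.  Among power laws,
$x^2=1$ and $x^3=1$ have gaps \cite{Miller,Laffey}, and Yankovskiy
\cite{Yankovskiy} has recently shown that $x^m=1$ has none when $m$ is
not square-free.  We know of no earlier decision for the $n$-Engel law
with any $n\ge3$.

\begin{theorem}[All Engel laws]\label{thm:main}
For all $n\ge3$ and $r\ge2$ there is a finite $2$-group $G_{n,r}$ that
is not $n$-Engel and satisfies
\[
 P_n(G_{n,r})\ge1-3\cdot2^{-r}.
\]
Consequently the $n$-Engel law has a gap if and only if $n\le2$.
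\end{theorem}

\begin{theorem}[Odd primes]\label{thm:odd}
Let $p$ be an odd prime, $n>2p^2$ and $r\ge1$.  There is a finite
$p$-group $G$ that is not $n$-Engel and satisfies $P_n(G)\ge1-p^{-r}$.
\end{theorem}

\begin{theorem}[Large primes]\label{thm:large}
For every $n$ there are $p_0$ and $\delta>0$ such that
$P_n(G)\le1-\delta$ whenever $p>p_0$ and $G$ is a finite $p$-group that
is not $n$-Engel.
\end{theorem}

\begin{theorem}[Profinite groups]\label{thm:profinite}
For all $n\ge3$ and $\varepsilon>0$ there is a pro-$2$ group $G$ such
that $\{(x,y)\in G^2:\eng xny=1\}$ has Haar measure greater than
$1-\varepsilon$ and empty interior.  No open subgroup of $G$ has an
$n$-Engel quotient with finite kernel.
\end{theorem}

Lévai and Pyber \cite{LP} conjectured that, in a profinite group, the
solution set of $x^m=1$ has nonempty interior whenever it has positive
measure.  Theorem~\ref{thm:profinite} shows that the analogous statement
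for the $n$-Engel equation is false for every $n\ge3$.

Throughout, linear maps act on the left and are multiplied by
composition.

\section{Almost Engel \texorpdfstring{$2$}{2}-groups}
Fix $n\ge3$ and $r\ge2$.  All vector spaces in this section are over
$\F_2$.

\subsection{A functional on a group algebra}
Let $E$ be an elementary abelian group of order $2^r$, written
multiplicatively, and fix $\sigma\in E\setminus\{1\}$.  Put $M=\F_2[E]$,
and let $\tau(m)$ be the coefficient of $\sigma$ in $m\in M$.  The form
$\tau(mm')$ is nondegenerate, so every linear functional on $M$ is
$m\mapsto\tau(sm)$ for a unique $s\in M$.

\begin{lemma}\label{lem:square}
Let $D\le E$ and suppose $\sigma\notin D$.  Then $\tau(\lambda c^2)=0$
for all $\lambda\in\F_2[D]$ and $c\in M$.
\end{lemma}
\begin{proof}
Squaring is additive on $M$ and sends each element of $E$ to $1$.  Hence
$c^2\in\{0,1\}$, so $\lambda c^2$ is supported on $D$.
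\end{proof}

\begin{remark}[Attribution]
The idea of letting a large elementary abelian group act by
translations, so that a sum cancels along its orbits in all but one
direction, is used for power laws by Yankovskiy
\cite[Proposition 4]{Yankovskiy}.  For $p=2$ the power map in his
construction is a quadratic form whose polarization is $\tau(mm')$.  The
work below consists in making an Engel commutator of prescribed length
depend only on expressions covered by Lemma~\ref{lem:square}.
\end{remark}

\subsection{The groups}
Let $T$ have basis $t_1,\dots,t_{n-2}$.  Put $t_i=0$ for $i>n-2$ and
$T_i=\langle t_i,t_{i+1},\dots\rangle$, so that $T_1=T$ and
$T_{n-1}=0$.  Set
\[
 W=\F_2f_1\oplus M\oplus T,\qquad V=\F_2f_0\oplus W.
\]
Let $G$ be the set of all linear maps $g:V\to V$ for which there are
$e\in E$, $c,d,s\in M$ and $\beta,\alpha_i\in\F_2$ such that
\begin{equation}\label{eq:def}
\begin{aligned}
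 gf_0&\equiv f_0+\beta f_1+d &&\pmod{T},\\
 gf_1&\equiv f_1+c &&\pmod{T},\\
 gm&\equiv em+\tau(ecm)\,t_1+\tau(sm)\,t_2 &&\pmod{T_3}
   \quad(m\in M),\\
 gt_i&\equiv t_i+\alpha_it_{i+1} &&\pmod{T_{i+2}}.
\end{aligned}
\end{equation}
We take $\alpha_i=0$ for $i\ge n-2$, and $s=0$ if $n=3$.  The
\emph{parameters} $e,c,d,s,\beta,\alpha_i$ are then determined by $g$.

Thus $g$ is block triangular, acts on $(M+T)/T$ as an element of $E$,
and acts trivially on the other diagonal blocks.  The only further
condition is that the coefficient of $t_1$ in $gm$ be $\tau(ecm)$.  This
condition is preserved by products.  Indeed, if $g'$ has primed
parameters, then $gg'f_1\equiv f_1+(c+ec')\pmod T$, and the coefficient
of $t_1$ in $gg'm$ is
\[
 \tau(ece'm)+\tau(e'c'm)=\tau\bigl(ee'(c+ec')m\bigr).
\]
Hence $G$ is a subgroup of the finite group $\GL(V)$.  The parameters
$e$, $\beta$ and $\alpha_i$ define homomorphisms from $G$ to abelian
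groups.  The first of these is onto $E$ and has unitriangular kernel, so
$G$ is a $2$-group.

Let $H$ be the image of $G$ in $\GL(W)$, and define
\begin{equation}\label{eq:choice}
 G_{n,r}=\begin{cases}
 H,&n\equiv1,2\pmod4,\\
 G,&n\equiv0,3\pmod4.
 \end{cases}
\end{equation}

\subsection{The first commutator and the leading term}
Fix $x,y\in G$.  Unprimed parameters will belong to $y$ and primed ones
to $x$.  Write
\[
 \alpha=\alpha_1,\quad \alpha'=\alpha'_1,\quad
 N=1+e,\quad N'=1+e'.
\]
In the commutative algebra $M$ we have $eN=N$, $e'N'=N'$ and
$N^2=N'^2=0$.

Let $z=[x,y]$.  Its parameter in $E$ is $1$, and its parameters in
$\F_2$ are zero.  Denote its three parameters in $M$ by $u$, $d_z$ and
$s_z$, with $u$ in the role of $c$.

\begin{lemma}\label{lem:first}
We have
\begin{align}
 u&=eN'c+e'Nc',\qquad\text{and hence}\quad Nu=NN'c,\label{eq:u}\\
 Nd_z&=NN'd+Ne'(\beta c'+\beta'c).\label{eq:d}
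\end{align}
If $n\ge4$, then also
\begin{equation}\label{eq:s}
 Ns_z=NN's+\alpha Ne'c'+\alpha'Nc+(\alpha+\alpha')NN'c.
\end{equation}
\end{lemma}
\begin{proof}
We use $yx(z-1)=xy-yx$.  Applying both sides to $f_1$ and to $f_0$ and
reducing modulo $T$ gives
\[
 ee'u=N'c+Nc',\qquad ee'd_z=N'd+Nd'+\beta c'+\beta'c.
\]
These imply \eqref{eq:u} and \eqref{eq:d}.

Now let $n\ge4$ and $m\in M$.  The coefficients of $t_2$ in $xym$, in
$yxm$ and in $yx(z-1)m$ are respectively
\[
 \tau\bigl((es'+\alpha'ec+s)m\bigr),\quad
 \tau\bigl((e's+\alpha e'c'+s')m\bigr),\quad
 \tau\bigl((s_z+(\alpha+\alpha')u)m\bigr).
\]
Therefore $s_z=Ns'+N's+\alpha e'c'+\alpha'ec+(\alpha+\alpha')u$.
Multiplication by $N$ gives \eqref{eq:s}.
\end{proof}

Put $Y=y-1$ and $U=z-1$, and let $\mathfrak a$ be the span of all
nonempty products of $Y$ and $U$.  On $(M+T)/T$ the map $Y$ acts as $N$
and $U$ acts as zero.  Since $N^2=0$, \eqref{eq:def} gives
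\begin{equation}\label{eq:flag}
\begin{gathered}
 \mathfrak aV\subseteq W,\qquad
 \mathfrak aW\subseteq M+T,\qquad
 \mathfrak a^2(M+T)\subseteq T,\qquad
 \mathfrak aT_i\subseteq T_{i+1},\\
 U(M+T)\subseteq T,\qquad UT_i\subseteq T_{i+2}.
\end{gathered}
\end{equation}
In particular $\mathfrak a^3W\subseteq T_1$, so
$\mathfrak a^{n+1}W=0$ and $\mathfrak a^{n+2}=0$.
Write $(\ad Y)Z=YZ+ZY$.

\begin{lemma}[Leading term]\label{lem:leading}
For every $k\ge1$,
\[
 \eng xky-1\equiv(\ad Y)^{k-1}U\pmod{\mathfrak a^{k+1}}.
\]
In particular $\eng xky-1\in\mathfrak a^k$.
\end{lemma}
\begin{proof}
The case $k=1$ is the definition of $U$.  Suppose the statement holds
for $k$, and write $\eng xky=1+X$ with $X\in\mathfrak a^k$.  Then
\[
 \eng x{k+1}y-1=(1+X)^{-1}(1+Y)^{-1}(XY+YX).
\]
Both inverses lie in $1+\mathfrak a$ because $\mathfrak a$ is nilpotent.
Modulo $\mathfrak a^{k+2}$ the right side is therefore $(\ad Y)X$, which
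is congruent to $(\ad Y)^kU$.
\end{proof}

\subsection{Good pairs}
Call $(x,y)$ \emph{good} if $\sigma\notin\langle e,e'\rangle$.  When
$(x,y)$ is uniformly distributed in $G^2$, each of $e$, $e'$ and $ee'$
is uniformly distributed in $E$.  Hence
\begin{equation}\label{eq:prob}
 \Pr\bigl((x,y)\text{ is good}\bigr)\ge1-3\cdot2^{-r}.
\end{equation}
For a good pair, Lemma~\ref{lem:square} says that
\begin{equation}\label{eq:good}
 \tau(\lambda c^2)=0\qquad
 \text{for every polynomial $\lambda$ in $e$ and $e'$.}
\end{equation}

\begin{lemma}\label{lem:cube}
If $(x,y)$ is good, then $\mathfrak a^3W\subseteq T_2$.  Consequently
$\mathfrak a^nW=0$ and $\mathfrak a^{n+1}=0$.
\end{lemma}
\begin{proof}
By \eqref{eq:flag}, $\mathfrak a^3(M+T)\subseteq T_2$.  It remains to
treat $Z_3Z_2Z_1f_1$ with $Z_i\in\{Y,U\}$.  If $Z_2=U$, then
$Z_2Z_1f_1\in T$ and we are done.  Suppose $Z_2=Y$, and put $c_i=c$ if
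$Z_i=Y$ and $c_i=u$ if $Z_i=U$.  Then $Z_2Z_1f_1\equiv Nc_1\pmod T$, so
\begin{equation}\label{eq:three}
 Z_3YZ_1f_1\equiv\tau(Nc_3c_1)\,t_1\pmod{T_2}.
\end{equation}
This congruence holds for every pair $(x,y)$.  By \eqref{eq:u}, the
element $Nc_3c_1$ is $Nc^2$, $NN'c^2$ or $0$.  For a good pair the
coefficient of $t_1$ therefore vanishes by \eqref{eq:good}.

Finally, $\mathfrak a^{n-3}T_2\subseteq T_{n-1}=0$ and
$\mathfrak aV\subseteq W$, which gives the last assertion.
\end{proof}

Lemma~\ref{lem:cube} is enough for the group $H$.  For $G$ we need two
further cancellations.  Put
\[
 Q=(\ad Y)^2U=Y^2U+UY^2.
\]

\begin{lemma}\label{lem:Q}
If $(x,y)$ is good, then $QY^iV\subseteq T_{i+2}$ for every $i\ge0$
other than $2$ and $3$.
\end{lemma}
\begin{proof}
By \eqref{eq:flag} we have $Q(M+T)\subseteq T_3$ and
$QT_j\subseteq T_{j+4}$.  For $i\ge4$, Lemma~\ref{lem:cube} gives
$Y^iV\subseteq Y^{i-1}W\subseteq T_{i-2}$, and the assertion follows.
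Since $YV\subseteq W$, the cases $i=0$ and $i=1$ will follow from
\[
 Qf_0\in T_2,\qquad Qf_1\in T_3.
\]

Modulo $T$ we have $YUf_0\equiv Nd_z$ and $Y^2f_0\equiv\beta c+Nd$.
Hence
\[
 Y^2Uf_0\equiv\tau(Ncd_z)\,t_1,\qquad
 UY^2f_0\equiv\tau\bigl(u(\beta c+Nd)\bigr)\,t_1\pmod{T_2}.
\]
By \eqref{eq:d} and \eqref{eq:u},
\begin{align*}
 Ncd_z&=NN'cd+\beta Ne'cc'+\beta'Ne'c^2,\\
 u(\beta c+Nd)&=NN'cd+\beta Ne'cc'+\beta eN'c^2.
\end{align*}
By \eqref{eq:good}, $\tau$ takes the same value on these two elements.
Thus $Qf_0\in T_2$.

Next, $YUf_1\equiv Nu+\tau(ecu)\,t_1\pmod{T_2}$ and
$Y^2f_1\equiv Nc\pmod T$.  Since $UT\subseteq T_3$, we obtain, modulo
$T_3$,
\begin{align*}
 Y^2Uf_1&\equiv\tau(Ncu)\,t_1+\tau(Nsu+\alpha ecu)\,t_2,\\
 UY^2f_1&\equiv\tau(Ncu)\,t_1+\tau(Ncs_z)\,t_2.
\end{align*}
The terms in $t_1$ cancel.  If $n=3$, then $t_2=0$ and we are done.  If
$n\ge4$, then \eqref{eq:u} and \eqref{eq:s} give
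\begin{align*}
 Nsu+\alpha ecu&=NN'sc+\alpha Ne'cc'+\alpha N'c^2,\\
 Ncs_z&=NN'sc+\alpha Ne'cc'
        +\bigl(\alpha'N+(\alpha+\alpha')NN'\bigr)c^2.
\end{align*}
Again $\tau$ takes the same value on both, by \eqref{eq:good}.  Thus
$Qf_1\in T_3$.
\end{proof}

\begin{proposition}\label{prop:good}
If $(x,y)$ is good, then the image of $\eng xny$ in $G_{n,r}$ is
trivial.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:leading} and \ref{lem:cube}, the element
$\eng xny-1$ lies in $\mathfrak a^n$ and annihilates $W$.  This proves
the proposition for $n\equiv1,2\pmod4$.

Let $n\equiv0,3\pmod4$.  Since $\mathfrak a^{n+1}=0$,
Lemma~\ref{lem:leading} gives the exact formula
\[
 \eng xny-1=(\ad Y)^{n-3}Q
 =\sum_{i=0}^{n-3}\binom{n-3}{i}Y^{n-3-i}QY^i.
\]
As $n-3\equiv0,1\pmod4$, the coefficients with $i=2$ and $i=3$ are even.
By Lemma~\ref{lem:Q}, every other term maps $V$ into
$Y^{n-3-i}T_{i+2}\subseteq T_{n-1}=0$.
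\end{proof}

\subsection{A pair violating the law}
\begin{proposition}\label{prop:bad}
The group $G_{n,r}$ is not $n$-Engel.
\end{proposition}
\begin{proof}
Choose $y\in G$ with $e=\sigma$, $c=1$ and $\alpha_i=1$ for
$1\le i\le n-3$.  Then $Y^{n-3}t_1=t_{n-2}$ and $Y^{n-3}T_2=0$.

Suppose first that $n\equiv0,3\pmod4$.  By \eqref{eq:three},
$Y^3f_1\equiv\tau(1+\sigma)\,t_1=t_1\pmod{T_2}$, so
$Y^nf_1=t_{n-2}\ne0$.  For $w\in W$, let $\theta_w\in G$ fix $W$
pointwise and send $f_0$ to $f_0+w$.  Then
$\theta_w\theta_{w'}=\theta_{w+w'}$ and
$y^{-1}\theta_wy=\theta_{y^{-1}w}$.  Therefore
\begin{equation}\label{eq:translation}
 \eng{\theta_w}ny=\theta_{(y^{-1}-1)^nw}.
\end{equation}
For $w=f_1$ the subscript is $y^{-n}Y^nf_1\ne0$.  Hence $G$ is not
$n$-Engel.

Suppose now that $n\equiv1,2\pmod4$.  As $r\ge2$, we can choose $x\in G$
with $e'\notin\langle\sigma\rangle$.  Since $\mathfrak a^{n+1}W=0$,
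Lemma~\ref{lem:leading} gives
\[
 \bigl(\eng xny-1\bigr)f_1
 =\sum_{i=0}^{n-1}\binom{n-1}{i}Y^{n-1-i}UY^if_1.
\]
For $i=1$ and for $i\ge3$, \eqref{eq:flag} gives $UY^if_1\in T_i$, so
these terms lie in $T_{n-1}=0$.  The coefficient $\binom{n-1}2$ is even.
Only the term $i=0$ remains.  By \eqref{eq:three} and \eqref{eq:u} it
equals
\[
 \tau(Ncu)\,t_{n-2}
 =\tau(1+\sigma+e'+\sigma e')\,t_{n-2}=t_{n-2}.
\]
Thus $\eng xny$ acts nontrivially on $W$, and $H$ is not $n$-Engel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $G_{n,r}$ in \eqref{eq:choice} is a quotient of $G$, so a
uniformly distributed pair in $G$ has uniformly distributed image.  The
bound on $P_n(G_{n,r})$ follows from \eqref{eq:prob} and
Proposition~\ref{prop:good}, and $G_{n,r}$ is not $n$-Engel by
Proposition~\ref{prop:bad}.  Letting $r\to\infty$ shows that there is no
gap for $n\ge3$.  The gaps for $n=1$ and $n=2$ are the results of
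\cite{Gustafson} and \cite{DJMN} quoted in Section~1.
\end{proof}

\section{Groups of odd prime power order}
Let $p$ be odd and $r\ge1$.  We start from a group $\Gamma$ constructed
by Yankovskiy \cite[Definitions 2--4]{Yankovskiy}.  It is a finite
$p$-group $\Gamma=B\rtimes A$ with $A$ elementary abelian.  Here $B$ is
a central product of copies of $1+J$, where $J$ is an $\F_p$-algebra
with $J^{p+1}=0$, and $A$ acts by permuting the copies and applying
automorphisms of $J$.  We use two facts about it
\cite[Lemma 3 and Proposition 5]{Yankovskiy}:
\begin{enumerate}
\item[(Y1)] the proportion of $g\in\Gamma$ with $g^{p^2}\ne1$ is
$(p-1)^2/p^{r+2}$;
\item[(Y2)] $\Gamma$ contains an element of order $p^3$.
\end{enumerate}

\begin{lemma}\label{lem:gamma}
The group $\Gamma$ is $(p^2+1)$-Engel.
\end{lemma}
\begin{proof}
The subgroups $1+J^i$ give a $\Gamma$-invariant central series of $B$ of
length $p$ with elementary abelian factors.  If $y\in\Gamma$, then
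$y^p\in B$, so $(y^{-1}-1)^p=y^{-p}-1$ annihilates each factor.  Thus
$p$ successive commutations with $y$ move an element of $B$ one step
down the series.  Since $[x,y]\in B$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Put $j=n-2p^2\ge1$ and $L=\F_p[\Gamma]$.  Let
\[
 V_i=\langle f_{i+1},\dots,f_j\rangle\oplus L\qquad(0\le i\le j),
\]
where $f_1,\dots,f_j$ are new basis vectors.  Let $G\le\GL(V_0)$ consist
of all maps that preserve every $V_i$, act trivially on every
$V_{i-1}/V_i$, and act on $V_j=L$ as left multiplication by an element
of $\Gamma$.  This is a finite $p$-group, and restriction to $L$ maps it
onto $\Gamma$.

Let $x,y\in G$, and suppose that the image $g$ of $y$ satisfies
$g^{p^2}=1$.  By Lemma~\ref{lem:gamma}, the element
$z=\eng x{p^2+1}y$ acts trivially on $L$.  Hence both $y$ and $z$
preserve the chain
\[
 V_0\supseteq\dots\supseteq V_j=L\supseteq(g-1)L\supseteq\dots
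 \supseteq(g-1)^{p^2}L=0
\]
and act trivially on its $j+p^2$ factors.  So $\langle y,z\rangle$ is
nilpotent of class at most $j+p^2-1$, and
\[
 \eng xny=\eng z{j+p^2-1}y=1.
\]
By (Y1), $P_n(G)\ge1-p^{-r}$.

To see that $G$ is not $n$-Engel, take $g\in\Gamma$ of order $p^3$ by
(Y2), and write $f_{j+1}$ for the identity element of $L$.  Define
$y\in G$ to act as $g$ on $L$ and to send $f_i$ to $f_i+f_{i+1}$ for
$1\le i\le j$.  Then
\[
 (y-1)^{j+p^3-2}f_2=(g-1)^{p^3-1}=1+g+\dots+g^{p^3-1}\ne0.
\]
Since $p\ge3$, we have $n=j+2p^2\le j+p^3-2$, so
$(y^{-1}-1)^nf_2\ne0$.  For $w\in V_1$, let $\theta_w\in G$ fix $V_1$
pointwise and send $f_1$ to $f_1+w$.  Formula \eqref{eq:translation}
holds for the same reason as before, and it gives
$\eng{\theta_{f_2}}ny\ne1$.
\end{proof}

\section{A gap for large primes}
The next lemma is the familiar Schwartz--Zippel estimate for polynomial
maps of groups, in the spirit of \cite{Leibman}.  We include its short
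proof.

\begin{lemma}\label{lem:poly}
Let $G$ be a finite nilpotent group of class at most $k$, and let $w$ be
a word in $d$ variables that is not a law of $G$.  Then $w\ne1$ on a
proportion at least $2^{-k}$ of $G^d$.
\end{lemma}
\begin{proof}
For a function $f:G^d\to G$ and $h\in G^d$, put
$\partial_hf(x)=f(hx)f(x)^{-1}$.  Regard
$\partial_{h_1}\cdots\partial_{h_{k+1}}w(x)$ as an element of the free
group on the entries of $x,h_1,\dots,h_{k+1}$.  It becomes trivial when
any one tuple $h_i$ is set equal to $1$.  Hence every nonconstant
monomial in its Magnus expansion involves all $k+1$ tuples $h_i$.  By
Magnus's theorem, it lies in the $(k+1)$st term of the lower central
series.  All $(k+1)$-fold differences of $w$ are therefore trivial on
$G^d$.

We show by induction on $k$ that a function $f\not\equiv1$ with trivial
$(k+1)$-fold differences has support $S=\{x:f(x)\ne1\}$ of density at
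least $2^{-k}$.  This is clear if $f$ is constant, as it is when $k=0$.
Otherwise some $\partial_hf$ is nontrivial, and by induction its support
has density at least $2^{1-k}$.  That support lies in $S\cup h^{-1}S$,
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Burns and Medvedev \cite{BM}, building on work of Zelmanov, proved that
there are integers $c(n)$ and $e(n)$ such that every finite $n$-Engel
group has a normal subgroup of exponent dividing $e(n)$ with quotient
nilpotent of class at most $c(n)$.  For $p>p_0=e(n)$, every finite
$n$-Engel $p$-group thus has class at most $c(n)$.

Let $G$ be a finite $p$-group, $p>p_0$, that is not $n$-Engel.  Let
$\overline G$ be a quotient of least order that is not $n$-Engel.  Then
$\overline G/Z(\overline G)$ is $n$-Engel, so $\overline G$ has class at
most $c(n)+1$.  By Lemma~\ref{lem:poly},
\[
 P_n(G)\le P_n(\overline G)\le1-2^{-c(n)-1}.\qedhere
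\]
\end{proof}

\section{A profinite consequence}
\begin{proof}[Proof of Theorem~\ref{thm:profinite}]
Choose $r_0\ge2$ with $3\cdot2^{1-r_0}<\varepsilon$, and put
$G=\prod_{r\ge r_0}G_{n,r}$.  The solution set of $\eng xny=1$ is
closed, and by Theorem~\ref{thm:main} its measure is
\[
 \prod_{r\ge r_0}P_n(G_{n,r})
 \ge1-\sum_{r\ge r_0}3\cdot2^{-r}>1-\varepsilon.
\]
A nonempty open subset of $G^2$ contains a cylinder that restricts only
finitely many coordinates.  In any other coordinate we can place a pair
violating the law.  Hence the solution set has empty interior.

An open subgroup of $G$ contains all but finitely many of the factors.
The word $\eng xny$ therefore takes infinitely many values on it, and no
finite normal subgroup can contain them all.
\end{proof}

\section{External results and scope}
The construction in Section~2 and its consequence in Section~5 are
self-contained and use no computer calculation.  The positive half of
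the classification in Theorem~\ref{thm:main}, for $n\le2$, is due to
\cite{Gustafson,DJMN}.  Section~3 depends on the groups of
\cite{Yankovskiy}, and Section~4 is a short deduction from \cite{BM}.

The bound $n>2p^2$ in Theorem~\ref{thm:odd} is not claimed to be sharp.
For a fixed odd prime $p$, we do not determine exactly which Engel laws
have a gap among $p$-groups.  Nor do we decide whether the power law
$x^p=1$ has a gap for primes $p\ge5$; see \cite{AS} and
\cite[Section 12.1]{Yankovskiy}.

\end{document}
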